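\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Balancing selfish machines with two-valued jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study makespan minimization on $m$ selfish unrelated machines in the
model of Lavi and Swamy. Every job has its own low and high processing
time, and each machine privately knows which of the two it needs. A
constant approximation ratio has been known since 2007 for mechanisms that
are truthful in expectation. For deterministic mechanisms, the best known
ratio was $m$, unless all jobs have the same two values.

We give a deterministic truthful mechanism with approximation ratio 4 that
runs in polynomial time. More generally, we turn any $c$-approximation
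algorithm into a deterministic truthful $3c$-approximation. This removes
the randomization from the reduction of Lavi and Swamy at no loss. A
variant of the reduction works for every monotone symmetric norm of the
loads and loses a factor of 4.
\end{abstract}

\section{Introduction}

When work is divided among machines that have different owners, the
scheduler has to ask the owners how long each job would take. An owner who
can earn more by giving a false answer should be expected to do so. A good
approximation algorithm is then of little use by itself, since it may be
solving the wrong instance.

\vspace{10pt}
{\bf Mechanism design} deals with this by attaching payments to the
algorithm, chosen so that no owner can gain by lying. What this costs in
the quality of the schedule depends on what the owners know. If the only
secret of a machine is its speed, the cost is
negligible~\cite{AT01,CK13,ELS16}. If a machine may have an arbitrary
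processing time for every job, the best ratio of a deterministic mechanism
is the number of machines~\cite{NR01,CKK23}.

Lavi and Swamy~\cite{LS09} introduced a model between these extremes, in
which a machine holds one private bit for each job. The bit may say, for
instance, whether the machine already stores the data that the job needs.
The model contains the restricted assignment problem, and it was the first
multidimensional scheduling domain for which truthful mechanisms with a
constant ratio were found. In its general form, however, these mechanisms
are randomized and assume that the owners are neutral to risk. We show that
neither is necessary.

\paragraph{Problem definition}
There are $m$ machines and a set $J$ of $n$ jobs. Job $j$ has two public
rational values $0\le L_j\le H_j$. We call $L_j$ the \emph{size} of the job
and $g_j=H_j-L_j$ its \emph{gap}. The private information of machine $i$ is
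the set $A_i\subseteq J$ of jobs that are \emph{low} for it. It processes
job $j$ in time $L_j$ if $j\in A_i$, and in time $H_j$ otherwise. We write
$L(S)=\sum_{j\in S}L_j$, and similarly for other quantities. If machine $i$
receives the set $S$, its \emph{load} is therefore
$L(S)+g(S\setminus A_i)$.

Each machine bids a set $B_i\subseteq J$. A mechanism maps the bids to a
schedule and to a payment for each machine. The profit of a machine is its
payment minus its load. The mechanism is \emph{truthful} if bidding
$B_i=A_i$ maximizes the profit of machine $i$, whatever the others bid. The
objective is to minimize the makespan, which is the largest load. We denote
the optimal makespan by \OPT. A mechanism has approximation ratio at most
$c$ if its makespan on truthful bids never exceeds $c\cdot\OPT$.

\paragraph{Previous results (arbitrary processing times)}
Without incentives, Lenstra, Shmoys and Tardos~\cite{LST90} gave a
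2-approximation. They also showed that a ratio below $3/2$ is NP-hard to
achieve. This hardness holds for restricted assignment, and hence in the
model above.

Nisan and Ronen~\cite{NR01} observed that giving each job to a machine that
is fastest for it is truthful and has ratio $m$. Christodoulou, Koutsoupias
and Kov\'acs~\cite{CKK23} proved that no deterministic mechanism does
better. Lower bounds that are linear in $m$ have recently been obtained for
randomized mechanisms as well~\cite{ACKKS26,WXZ26}. Thus a constant ratio
requires a restricted domain.

\paragraph{Previous results (two values)}
Lavi and Swamy~\cite{LS09} showed how to convert any $c$-approximation
algorithm into a randomized $3c$-approximation that is truthful in
expectation. Starting from a fractional schedule, their method gives ratio
3. For the special case where $L_j=L$ and $H_j=H$ for all jobs, they gave a
deterministic truthful 2-approximation based on network flows. They also
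proved that deterministic truthful mechanisms cannot get arbitrarily close
to the optimum. Yu~\cite{Yu09} studied a variant where the two values are
replaced by two narrow ranges. Auletta, Christodoulou and
Penna~\cite{ACP15} studied further cases with two common values. To our
knowledge, no deterministic truthful mechanism with a ratio below $m$ was
known for values that depend on the job, even with unlimited running time.

\paragraph{Our results}
We present a deterministic truthful 4-approximation for job-dependent
values and any number of machines. The schedule and the payments are
computed in polynomial time. The mechanism comes from a reduction that
makes any algorithm truthful while increasing its makespan by a factor of
at most 3. In particular, ratio 3 is possible if running time is ignored,
and ratio $3+\eps$ is possible in polynomial time for constant $m$. We also
give a reduction with factor 4 for all monotone symmetric norms.

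This determines the deterministic ratio up to a constant factor. We do not
determine the best constant, and our ratio in polynomial time is 4 where
the randomized one is 3.

\paragraph{Method}
Our starting point is the approach of Epstein and van Stee~\cite{EvS06} to
covering selfish related machines. They simplify the jobs in a way that
ignores the bids, and then solve the simplified instance \emph{exactly}.
The approximation error arises in a step that no machine can influence, and
truthfulness follows from exactness.

We apply this idea to one machine at a time. Each machine in turn picks the
low jobs that are most valuable to it, subject to a quota. The job sizes
and the quota are simplified before any bid is read, so that the best pick
can be found exactly. Once a machine has its best pick, it can be made
indifferent to further low jobs, and also to high jobs that fit in the
unused part of its quota. This leaves enough freedom to follow a schedule
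that was computed without regard to incentives.

The ingredients have a longer history. Picking in a fixed order under
quotas is a serial dictatorship~\cite{Pap00}. Exact optimization over a
fixed range is the maximal-in-range principle~\cite{NR07}, which was
applied to knapsack problems in~\cite{DN10}. The plan of repairing a given
schedule, by spreading out the jobs that it runs at their high value, is
due to Lavi and Swamy~\cite{LS09}. They spread these jobs at random.

\paragraph{Conventions}
The jobs are numbered so that $L_1\ge L_2\ge\dots\ge L_n$. The order of the
machines is fixed and does not depend on the bids. Ties are broken by any
fixed rule. Unless we speak of true loads, all processing times and loads
are computed from the bids. Thus $p_{ij}=L_j$ if $j\in B_i$, and
$p_{ij}=H_j$ otherwise.

\section{Mechanism PF for arbitrary values of $m$}
\label{sec:main}

We define the mechanism in Section~\ref{sec:def}, leaving the quota
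unspecified, and prove that it is truthful in Section~\ref{sec:truth}. We
choose the quota in Section~\ref{sec:round} and bound the makespan in
Section~\ref{sec:load}. In Section~\ref{sec:time} we choose the schedule
that the mechanism starts from and discuss the running time. Together these
steps give our main result.

\begin{theorem}
\label{th:main}
For jobs with two job-dependent values, the following hold.
\begin{enumerate}
\item[(a)] Any deterministic $c$-approximation algorithm for the makespan
can be converted into a deterministic truthful $3c$-approximation
mechanism. The mechanism calls the algorithm once and uses polynomial
additional time.
\item[(b)] There is a deterministic truthful 4-approximation mechanism that
runs in polynomial time.
\end{enumerate}
In both cases, a machine that bids truthfully has nonnegative profit.
\end{theorem}

\subsection{Picking and filling}
\label{sec:def}

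A \emph{quota} is a nonempty family of sets of jobs that is closed under
taking subsets and does not depend on the bids. Its members are called
\emph{admissible}. The mechanism Pick and Fill (PF) uses a quota and a
\emph{reference schedule} $\sigma$, which assigns job $j$ to machine
$\sigma(j)$. The reference schedule may depend on the bids in any way. See
Figure~\ref{fig:pf}.

\begin{figure}[ht]
\begin{center}
\fbox{
\begin{minipage}{0.94\textwidth}
Input: jobs in order of non-increasing size, bids $B_1,\dots,B_m$, a quota,
and a reference schedule $\sigma$.
\begin{enumerate}
\setlength{\itemsep}{2pt}
\item \emph{Pick.} Let $R_1=J$. For $i=1,\dots,m$, find an admissible set
$D_i\subseteq R_i\cap B_i$ that maximizes $g(D_i)$. Assign $D_i$ to machine
$i$ and let $R_{i+1}=R_i\setminus D_i$.
\item \emph{Keep.} Assign every job $j\in R_{m+1}$ with $j\in
B_{\sigma(j)}$ to machine $\sigma(j)$.
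\item \emph{Fill.} Let $Z_i=\emptyset$ for all $i$. Consider the unassigned
jobs in order of non-increasing size. Machine $i$ is \emph{open} for job
$j$ if $D_i\cup Z_i\cup\{j\}$ is admissible. Assign $j$ to an open machine
$i$ of minimum current load, and add $j$ to $Z_i$.
\item \emph{Pay.} Pay machine $i$ its load according to its bid, plus
$g(D_i)$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{\label{fig:pf}Mechanism Pick and Fill (PF)}
\end{figure}

The jobs assigned in step 2 do not count towards the quota. Step 3 is List
Scheduling~\cite{Gra66} restricted to the open machines. We call a quota
\emph{sufficient} if step 3 always finds an open machine, for all bids and
all reference schedules.

\subsection{Truthfulness}
\label{sec:truth}

\begin{lemma}
\label{lem:truth}
With any sufficient quota, PF is truthful, and a machine that bids
truthfully has nonnegative profit.
\end{lemma}
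\begin{proof}
Fix a machine $i$ and the bids of the other machines. The set $R_i$ is
determined by the bids of machines $1,\dots,i-1$. Hence the number
\[
u=\max\{g(F): F\subseteq R_i\cap A_i,\ F\mbox{ admissible}\}\ge0
\]
does not depend on $B_i$. If $B_i=A_i$, the profit of machine $i$ is
$g(D_i)=u$. We show that no bid gives more.

Let $B_i$ be arbitrary, let $S$ be the set of jobs that machine $i$
receives, and let $F=D_i\cup(S\setminus B_i)$. This union is disjoint since
$D_i\subseteq B_i$. All jobs that the machine receives in steps 1 and 2
belong to $B_i$, so $F\subseteq D_i\cup Z_i$. The set $D_i\cup Z_i$ is
admissible and contained in $R_i$, and therefore so is every subset of $F$.

The payment is $L(S)+g(S\setminus B_i)+g(D_i)=L(S)+g(F)$, and the true load
is $L(S)+g(S\setminus A_i)$. Since $F\subseteq S$, the profit is
\[
g(F)-g(S\setminus A_i)\ \le\ g(F)-g(F\setminus A_i)\ =\ g(F\cap A_i)\ \le\ u.
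\qedhere
\]
\end{proof}

The proof needs an exact maximum in step 1. With an approximate one, a
truthful machine could earn less than $u$, and might do better by bidding
only the jobs of its best admissible set.

\subsection{Simplifying the jobs}
\label{sec:round}

Let
\[
\Lambda=\max\{L(J)/m,\ L_1\}.
\]
This number does not depend on the bids. Job $j$ takes time at least $L_j$
on every machine, so $\Lambda\le\OPT$.

We would like a set to be admissible when its total size is at most
$2\Lambda$, but step 1 would then be a general knapsack problem. We
therefore round the sizes in advance, and leave the gaps as they are. If
$\Lambda=0$, every set is admissible. Otherwise, let
$\ell_j=\lceil mnL_j/\Lambda\rceil$, and call $F$ admissible if
$\ell(F)\le 2mn$. We refer to this as the \emph{knapsack quota}.

\begin{claim}
\label{cl:quota}
The knapsack quota has the following properties.
\begin{enumerate}
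\setlength{\itemsep}{0pt}
\item[(i)] If $F$ is admissible, then $L(F)\le2\Lambda$.
\item[(ii)] If $L(F)\le(2-\frac1m)\Lambda$, then $F$ is admissible.
\item[(iii)] Each set $D_i$ can be found with $O(mn^2)$ arithmetic
operations.
\end{enumerate}
\end{claim}
\begin{proof}
All three statements are immediate if $\Lambda=0$, so let $\Lambda>0$. For
every set $F$ we have
\[
mnL(F)/\Lambda\ \le\ \ell(F)\ \le\ mnL(F)/\Lambda+n.
\]
The first inequality gives (i) and the second gives (ii).

For (iii) we use the usual dynamic program for the knapsack problem. For
integers $0\le k\le n$ and $0\le w\le2mn$, let $V(k,w)$ be the maximum of
$g(F)$ over all $F\subseteq R_i\cap B_i\cap\{1,\dots,k\}$ with
$\ell(F)\le w$. Then $V(0,w)=0$. If $k\in R_i\cap B_i$ and $\ell_k\le w$,
we have $V(k,w)=\max\{V(k-1,w),\,g_k+V(k-1,w-\ell_k)\}$. Otherwise
$V(k,w)=V(k-1,w)$. We recover $D_i$ by tracing back from $V(n,2mn)$.
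\end{proof}

\subsection{The makespan of the new schedule}
\label{sec:load}

Let $q_j=p_{\sigma(j)j}$ be the processing time of job $j$ in the reference
schedule. Let $C$ be the makespan of this schedule, let $\mu=q(J)/m$ be its
average load, and let
\[
\tau=\max\{\mu,\ \max_j q_j\}.
\]
Since $q_j\ge L_j$ for all $j$, we have $\Lambda\le\tau\le C$.

\begin{claim}
\label{cl:total}
For any quota, if PF assigns job $j$ to machine $i$, then $p_{ij}\le q_j$.
In particular, the sum of the loads never exceeds $m\mu$.
\end{claim}
\begin{proof}
If $j$ is assigned in step 1 or 2, then $p_{ij}=L_j\le q_j$. If it is
assigned in step 3, then $j\notin B_{\sigma(j)}$, so $q_j=H_j\ge p_{ij}$.
\end{proof}

In step 3, a machine can be unsuitable because its quota is used up or
because its load is high. The next lemma shows that some machine has
neither problem.

\begin{lemma}
\label{lem:open}
With the knapsack quota, whenever a job is considered in step 3, there is
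an open machine of load at most $2\tau$. In particular, this quota is
sufficient.
\end{lemma}
\begin{proof}
Consider the moment just before job $j$ is to be assigned, and let
$x=L_j\le\Lambda$. Call a machine \emph{busy} if its load is more than
$2\tau$. By Claim~\ref{cl:total} the sum of the loads is at most $m\tau$,
so fewer than $m/2$ machines are busy. Thus the number $k$ of machines that
are not busy satisfies $\frac{m+1}2\le k\le m$. Suppose for a contradiction
that none of them is open.

Let $y_i$ be the total size of the jobs that are now on machine $i$, and
let $b=(2-\frac1m)\Lambda$. If machine $i$ is not open, then
Claim~\ref{cl:quota}(ii) gives $y_i\ge L(D_i\cup Z_i)>b-x$.

If machine $i$ is busy, then $y_i\ge x$. Indeed, if it has received a job
in step 3, that job has size at least $x$ because of the order in which
jobs are considered. If it has not, all its jobs belong to $B_i$, so $y_i$
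equals its load, which is more than $2\tau\ge x$.

Job $j$ is still unassigned, so
\[
m\Lambda\ \ge\ L(J)\ \ge\ x+\sum_{i=1}^m y_i\ >\ x+k(b-x)+(m-k)x.
\]
The last expression is linear in $k$. For $k=\frac{m+1}2$ it equals
\[
\frac{m+1}2\,b=\left(m+\frac{m-1}{2m}\right)\Lambda\ \ge\ m\Lambda,
\]
and for $k=m$ it equals
\[
mb-(m-1)x\ \ge\ (2m-1)\Lambda-(m-1)\Lambda\ =\ m\Lambda.
\]
Hence it is at least $m\Lambda$ on the whole range of $k$, which is a
contradiction.
\end{proof}

\begin{lemma}
\label{lem:makespan}
With the knapsack quota, the makespan of PF is at most
$\max\{3\tau,\ C+2\Lambda\}$.
\end{lemma}
\begin{proof}
Suppose that machine $i$ receives a job in step 3, and let $j$ be the last
such job. By Lemma~\ref{lem:open}, the load of the machine was at most
$2\tau$ before $j$ was assigned. By Claim~\ref{cl:total}, job $j$ adds at
most $q_j\le\tau$.

Now suppose that machine $i$ receives no job in step 3. Step 1 gives it a
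load of $L(D_i)\le2\Lambda$ by Claim~\ref{cl:quota}(i). Step 2 gives it a
subset of the jobs that it has in $\sigma$, which adds at most $C$.
\end{proof}

\subsection{The reference schedule and the running time}
\label{sec:time}

Once $\sigma$ is known, step 1 takes $O(m^2n^2)$ arithmetic operations by
Claim~\ref{cl:quota}(iii). The sorting and the other steps take
$O(n\log n+mn)$ operations. All numbers have polynomial length. By
Lemmas~\ref{lem:truth} and~\ref{lem:open}, the mechanism is truthful and
gives truthful machines nonnegative profit, however $\sigma$ is computed.

Let $\sigma$ be the output of a $c$-approximation algorithm on the bids.
Since $\Lambda\le\tau\le C$, Lemma~\ref{lem:makespan} bounds the makespan
by $3C\le3c\cdot\OPT$. This proves Theorem~\ref{th:main}(a).

An arbitrary 2-approximation would give ratio 6. To get ratio 4 we use one
that also has $\tau\le\OPT$. A \emph{fractional assignment} is a
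nonnegative matrix $(x_{ij})$ with $\sum_ix_{ij}=1$ for every job $j$. We
need the following rounding result.

\begin{lemma}[Shmoys and Tardos~\cite{ST93}]
\label{lem:st}
Let $(x_{ij})$ be a fractional assignment such that
$\sum_jp_{ij}x_{ij}\le T$ for every machine $i$, and $x_{ij}=0$ whenever
$p_{ij}>T$. Let $c_{ij}\ge0$ be arbitrary costs. Then a deterministic
polynomial-time algorithm finds a schedule that has makespan at most $2T$,
has total cost at most $\sum_{i,j}c_{ij}x_{ij}$, and assigns job $j$ to
machine $i$ only if $x_{ij}>0$.
\end{lemma}

For each of the at most $2n$ distinct values $t$ among the $p_{ij}$, we
solve the following linear program. Minimize $T$ over fractional
assignments, subject to $T\ge t$, to $\sum_jp_{ij}x_{ij}\le T$ for all $i$,
and to $x_{ij}=0$ whenever $p_{ij}>t$. Among the feasible programs we take
a solution with the smallest $T$. If $t$ is the largest processing time
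used by an optimal schedule, that schedule is a solution with $T=\OPT$. So
the solution we take has $T\le\OPT$.

Apply Lemma~\ref{lem:st} with $c_{ij}=p_{ij}$, and let $\sigma$ be the
result. It has $C\le2T$. The bound on the cost says that $q(J)\le mT$, and
the last property says that $q_j\le T$ for all $j$. Thus
$\Lambda\le\tau\le T$. By Lemma~\ref{lem:makespan}, the makespan of PF is
at most $\max\{3T,2T+2T\}\le4\cdot\OPT$. This proves
Theorem~\ref{th:main}(b).

\section{Mechanism PF for other norms}
\label{sec:norms}

A norm on $\mathbb R^m$ is \emph{symmetric} if it is invariant under
permutations of the coordinates. It is \emph{monotone} if $0\le v\le w$
implies $\|v\|\le\|w\|$. The $\ell_p$ norms are examples. The knapsack
quota is not suited to all such norms, because one very large job makes
$\Lambda$ large and lets a few machines pick all the small jobs.

We therefore simplify the jobs in another way, which again ignores the
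bids. It is modeled on Round Robin (see~\cite{EvS06}), where a machine gets
one out of every $m$ consecutive jobs in the sorted list. Let
$h=\lceil m/2\rceil$. Cut the sorted list into \emph{blocks} of $h$
consecutive jobs, where the last block may be shorter. In the \emph{block
quota}, a set is admissible if it contains at most one job from each block.
Step 1 is now solved exactly by taking a job of $R_i\cap B_i$ with the
largest gap from each block that meets this set.

\begin{theorem}
\label{th:norms}
PF with the block quota is truthful. Let $v$ be its vector of loads, and
let $r$ be the vector of loads of the reference schedule. Then
$\|v\|\le4\|r\|$ for every monotone symmetric norm.
\end{theorem}
\begin{proof}
Consider a job $j$ in step 3. A machine that is not open for $j$ holds
another job from the same block. So at least $m-(h-1)>m/2$ machines are
open. Hence the quota is sufficient, and PF is truthful by
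Lemma~\ref{lem:truth}. Moreover, by Claim~\ref{cl:total}, some open machine
has load at most $2\mu$.

We next show that
\begin{equation}
\label{eq:load}
v_i\le r_i+2\mu+e_i\qquad(i=1,\dots,m),
\end{equation}
where $e_i$ is either 0 or the value $q_j$ of some job $j$ that PF assigns
to machine $i$. If machine $i$ receives a job in step 3, let $j$ be the
last such job and take $e_i=q_j$. Then $v_i\le2\mu+e_i$.

Otherwise $v_i\le r_i+L(D_i)$. If $D_i$ is empty, take $e_i=0$. If not, let
$j$ be the first job of $D_i$ in the sorted list and take $e_i=q_j\ge L_j$.
Each other job of $D_i$ has size at most $1/h$ times the total size of the
block just before its own. These preceding blocks are distinct, so the
other jobs have total size at most $L(J)/h\le2\mu$. This proves
(\ref{eq:load}).

The vector $(\mu,\dots,\mu)$ is the average of the cyclic shifts of $r$, so
its norm is at most $\|r\|$. We claim that also $\|e\|\le\|r\|$. Replacing
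two nonnegative coordinates $(a,a')$ by $(a+a',0)$ cannot decrease a
symmetric norm, since $(a,a')$ is a convex combination of $(a+a',0)$ and
$(0,a+a')$. The nonzero entries of $e$ belong to distinct jobs. Merge in
this way all entries whose jobs share a machine in $\sigma$. After a
permutation, the resulting vector is at most $r$ in every coordinate, which
proves the claim. Now (\ref{eq:load}), monotonicity and the triangle
inequality give $\|v\|\le\|r\|+2\|r\|+\|r\|$.
\end{proof}

For every fixed $p>1$ and $\eps>0$, the $\ell_p$ norm of the loads on
unrelated machines can be approximated within $2+\eps$ in deterministic
polynomial time~\cite{AE05}. Theorem~\ref{th:norms} therefore gives a
deterministic truthful $(8+\eps)$-approximation for this objective.

\section{Small numbers of machines}
\label{sec:small}

For constant $m$, the makespan on unrelated machines has a fully polynomial
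time approximation scheme~\cite{HS76}. By Theorem~\ref{th:main}(a), we get
a deterministic truthful $(3+\eps)$-approximation whose running time is
polynomial in the input length and $1/\eps$. A better reference schedule
cannot improve this further.

\begin{claim}
For every $m\ge3$, PF with the knapsack quota and an optimal reference
schedule has approximation ratio exactly 3.
\end{claim}
\begin{proof}
The upper bound is Theorem~\ref{th:main}(a). For the lower bound, take
three jobs of size 1 with $H_1=H_2=4$ and $H_3=3$. Let $A_1=\{1,2,3\}$,
$A_2=\{1\}$, $A_3=\{2\}$, and $A_i=\emptyset$ for $i>3$. Then $\OPT=1$, and
the optimal schedule puts job 3 on machine 1. We have $\Lambda=1$, so the
admissible sets are those with at most two jobs. Machine 1 picks jobs 1 and
2 in step 1, and it keeps job 3 in step 2. Its load is 3.
\end{proof}

Finally, one may ask whether a similar result holds for the objective
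of~\cite{EvS06}, which is to maximize the minimum load. For arbitrary
processing times, Mu'alem and Schapira~\cite{MS07} showed that no finite
ratio is possible. For this objective, the restriction to two values does
not help.

\begin{claim}
No deterministic truthful mechanism has a finite approximation ratio for
maximizing the minimum load, even for two machines and two jobs with two
values each.
\end{claim}
\begin{proof}
Let $L_1=H_1=1$, $L_2=0$ and $H_2=1$, and suppose that such a mechanism
exists. On the bids $(\emptyset,\{2\})$, the only schedule with a positive
minimum load gives job 2 to machine 1 and job 1 to machine 2. So the
mechanism chooses this schedule. Let $P$ be its payment to machine 1.

Suppose that machine 1 does not get job 2 on the bids $(\{2\},\{2\})$. Its
profit $u$ from that outcome is then the same whether $A_1=\emptyset$ or
$A_1=\{2\}$. Truthfulness gives $P-1\ge u$ in the first case and $u\ge P$
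in the second, which is impossible. So machine 1 gets job 2 on the bids
$(\{2\},\{2\})$. The same argument applies to machine 2, and we have a
contradiction.
\end{proof}

\end{document}
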